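\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\hh}{\hat{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Additive Rigidity via a Three-Point Gap Principle]
{Additive Rigidity on Elliptic Curves via a Three-Point Gap Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Choi: if the $x$-coordinates of a set of rational points on an elliptic curve $E/\bbq$ of rank $r\geq 1$ fill a proportion $\rho$ of a proper $d$-dimensional generalized arithmetic progression, then the set has at most $A(E,d,\rho)^r$ elements. The constant is explicit, and under Lang's height conjecture it is independent of $E$. The proof rests on a height inequality for three points whose $x$-coordinates lie in a short arithmetic progression, followed by the pigeonhole principle. It uses no form of the Mordell-Lang theorem.
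\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Rational points on an elliptic curve can be added by the chord and tangent law, and their $x$-coordinates can be added as rational numbers. One expects these two operations to have little to do with each other. In particular, a Mordell-Weil group of small rank should have no room for a large additive pattern of $x$-coordinates. For arithmetic progressions this expectation goes back to Bremner \cite{Bre99}, and it has the following quantitative form.

\begin{conjecture}[Bremner]\label{Bremner}
For some absolute constant $A$, an arithmetic progression made of $x$-coordinates of rational points on an elliptic curve $E/\bbq$ of rank $r\geq 1$ has at most $A^r$ elements.
\end{conjecture}

Early evidence came from Bremner, Silverman, and Tzanakis \cite{BST00}. Garc\'ia-Fritz and Past\'en \cite{GP21} proved the bound with $A$ depending on the $j$-invariant. The uniform Mordell-Lang theorem of Gao, Ge, and K\"uhne \cite{GGK21} removes that dependence, so the conjecture is now a theorem; see \cite{GP26a,GP26b}. Harrison, Mudgal, and Schmidt \cite{HMS26} gave another proof, with an effective constant, based on the uniform Mordell-Lang theorem of David and Philippon \cite{DP07}.

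This paper concerns a density version of the problem, due to Choi \cite{Cho25}. Given $a_0,\ldots,a_d\in\bbq$ and positive integers $N_1,\ldots,N_d$, we call
\begin{equation}\label{GAP}
G=\{a_0+k_1a_1+\cdots+k_da_d \mid k_i\in\bbz,\ 0\leq k_i<N_i\}
\end{equation}
a $d$-dimensional generalized arithmetic progression, and we say that it is proper when $|G|=N_1\cdots N_d$. Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.2]{Cho25}.

\begin{theorem}[Choi]\label{main_theorem}
For every elliptic curve $E/\bbq$ of rank $r\geq 1$, every integer $d\geq 1$, and every $0<\rho\leq 1$, there is an effectively computable $A(E,d,\rho)>0$ such that
\[|\mathcal P|\leq A(E,d,\rho)^r\]
whenever a finite set $\mathcal P\subseteq E(\bbq)$ and a proper $d$-dimensional generalized arithmetic progression $G$ satisfy
\[x(\mathcal P)\subseteq G\qquad\text{and}\qquad |x(\mathcal P)|\geq\rho|G|.\]
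If Conjecture~\ref{Lang_conjecture} holds with a given constant $c_L$, then $A(E,d,\rho)$ can be chosen independent of $E$ and effectively computable from $d$, $\rho$, and $c_L$.
\end{theorem}

Write $j_E$ for the $j$-invariant of $E$, $\Delta_E$ for its minimal discriminant, and $h$ for the logarithmic Weil height, and put
\[M_E=\max\{h(j_E),h(\Delta_E)\}.\]
With $D=234/\rho$, the proof gives
\begin{equation}\label{constant_E}
A(E,d,\rho)=\max\{D^d,\ 12D^{560},\ 12e^{560M_E}\}
\end{equation}
in general, and
\begin{equation}\label{constant_Lang}
A(E,d,\rho)=\max\{D^d,\ 12D^{560},\ 64(1+31/\sqrt{c_L})\}
\end{equation}
under Conjecture~\ref{Lang_conjecture}. We have not tried to optimize these numbers.

Two routes to such a bound were known. The proof in \cite{Cho25} first extracts from $G$ many terms that are nearly in lowest terms over a common denominator. It then argues by induction on $d$, in four cases according to the sizes of $x$ and of that denominator, using three gap principles and bounds for spherical codes. The second route deduces the bound from the sumset and shift estimates of \cite{HMS26,Cho26,GP26b}. It gives a constant independent of $E$ unconditionally, which we do not recover, but it rests on a uniform Mordell-Lang theorem.

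Our starting point is that any three terms of an arithmetic progression of length $n$ satisfy a linear relation with integer coefficients smaller than $n$. For the corresponding points $P,Q,R$ and the canonical height $\hh$, this yields
\[\hh(P)\leq \hh(P-Q)+\hh(P-R)+O(M_E+\log n).\]
Thus three such points of large height cannot cluster in the Mordell-Weil lattice. The inequality needs no hypothesis on the denominators or on the sizes of the $x$-coordinates, so the extraction step and the four cases disappear. Cutting $G$ into short progressions along a single direction replaces the induction, and a volume comparison replaces the bounds for spherical codes. Besides the basic theory in \cite{Sil09}, we quote only Silverman's bound for $\hh-h$ and, for the conditional statement, Mazur's torsion theorem. Both are also used in \cite{Cho25}.

The hypothesis in the last sentence of Theorem~\ref{main_theorem} is Lang's conjecture (\cite{Lan78}, \cite{Sil84}).

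\begin{conjecture}\label{Lang_conjecture}
For some absolute constant $c_L>0$, every non-torsion rational point $P$ on every elliptic curve $E/\bbq$ satisfies $\hh(P)\geq c_LM_E$.
\end{conjecture}

Section~\ref{Geometry} collects the standard facts that we need. Section~\ref{Gap_principles} proves the three-point gap principle. Section~\ref{Reduction} reduces Theorem~\ref{main_theorem} to counting points of small height, and Section~\ref{Proof} counts them. Section~\ref{Applications} gives an application.

\section{The Geometry of the Mordell-Weil Lattice}\label{Geometry}

\subsection{Weierstrass models and heights}

Fix $E/\bbq$ of rank $r\geq 1$, and put
\[c=M_E+10.\]
A change of Weierstrass equation acts on $x$ by an invertible affine map over $\bbq$, and so preserves the hypotheses of Theorem~\ref{main_theorem}. We may therefore use the integral model
\[y^2=x^3+\alpha x+\beta,\qquad \alpha=-27c_4,\quad \beta=-54c_6,\]
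where $c_4,c_6$ are the invariants of a minimal equation. Its discriminant is $\Delta=6^{12}\Delta_E$. From $c_4^3=j_E\Delta_E$ and $c_6^2=(j_E-1728)\Delta_E$ we get $|c_4|\leq e^{M_E}$ and $|c_6|\leq 42e^{M_E}$. Hence $W=1+|\alpha|+|\beta|$ satisfies
\begin{equation}\label{coefficients}
4W\leq 9184\,e^{M_E}\leq e^{c}.
\end{equation}

Let $v$ run over the places of $\bbq$, with the usual absolute values. For a rational point $P\neq O$, set
\[\lambda_v(P)=\log\max\{1,|x(P)|_v\},\qquad h(P)=h(x(P))=\sum_v\lambda_v(P).\]
Whenever we write $x(P)$, it is understood that $P\neq O$. As in \cite{Cho25}, the canonical height is normalized by $\hh(P)=\lim_k 4^{-k}h(2^kP)$, where $h(O)=0$. For an integral short Weierstrass model, Silverman's estimate \cite[Theorem~1.1]{Sil90} gives $|\hh(P)-h(P)|\leq \frac14h(j_E)+\frac16h(\Delta)+2.14$. In particular,
\begin{equation}\label{comparison}
|\hh(P)-h(P)|\leq c.
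\end{equation}

\subsection{Packing and covering}

The canonical height satisfies the parallelogram law, and $\|P\|=\hh(P)^{1/2}$ extends to a Euclidean norm on $E(\bbq)\otimes\bbr\cong\bbr^r$; see \cite[\S VIII.9]{Sil09}. The image of $E(\bbq)$ in this space is a lattice, and two points have the same image exactly when they differ by torsion. We use the following well-known volume bound.

\begin{lemma}\label{packing}
Let $Y$ be a subset of a closed ball of radius $T$ in $\bbr^r$, and let $\delta>0$.
\begin{enumerate}
\item If distinct elements of $Y$ are at distance at least $\delta$, then $|Y|\leq(1+2T/\delta)^r$.
\item In any case, $Y$ is covered by at most $(1+2T/\delta)^r$ balls of radius $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement, the open balls of radius $\delta/2$ about the elements of $Y$ are disjoint and lie in a ball of radius $T+\delta/2$; compare volumes. For the second, take as centers a maximal subset of $Y$ with mutual distances at least $\delta$.
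\end{proof}

\section{Gap principles}\label{Gap_principles}

\subsection{A height estimate}

For rational points $P,Q\neq O$, define
\[g(P,Q)=\sum_v\min\{\lambda_v(P),\lambda_v(Q)\}.\]
This is a generalized greatest common divisor in the sense of \cite{Sil05}: the finite places contribute the logarithm of the gcd of the denominators of $x(P)$ and $x(Q)$.

The next lemma is a form of the familiar repulsion estimate for integral points; compare \cite{Sil87,HV06}. Its proof is the usual computation with the addition formula, as in \cite[Section~3]{Cho25}, carried out one place at a time.

\begin{lemma}\label{gcd_lemma}
If $P,Q\in E(\bbq)$ and $x(P)\neq x(Q)$, then
\[g(P,Q)\leq\hh(P-Q)+6c.\]
\end{lemma}
\begin{proof}
Write $P=(x_1,y_1)$ and $Q=(x_2,y_2)$. Then $x(P+Q)=U/V$, where
\[U=(x_1x_2+\alpha)(x_1+x_2)+2\beta-2y_1y_2,\qquad V=(x_1-x_2)^2.\]
Fix $v$, put $m_i=\max\{1,|x_i|_v\}$, and suppose by symmetry that $m_1\leq m_2$. Then $(m_1m_2)^{3/2}\leq m_1m_2^2$. If $v$ is finite, we have $|y_i|_v^2\leq m_i^3$, so both $|U|_v$ and $|V|_v$ are at most $m_1m_2^2$. If $v=\infty$, we have $|y_i|^2\leq Wm_i^3$, so
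\[|U|\leq(2+2|\alpha|+2|\beta|+2W)\,m_1m_2^2=4Wm_1m_2^2,\]
and also $|V|\leq 4m_2^2\leq 4Wm_1m_2^2$. At every place,
\[\log(m_1m_2^2)=2\lambda_v(P)+2\lambda_v(Q)-\min\{\lambda_v(P),\lambda_v(Q)\}.\]
The product formula and \eqref{coefficients} now give
\[h(P+Q)=\sum_v\log\max\{|U|_v,|V|_v\}\leq 2h(P)+2h(Q)-g(P,Q)+c.\]
By \eqref{comparison} and the parallelogram law,
\[g(P,Q)\leq 2\hh(P)+2\hh(Q)-\hh(P+Q)+6c=\hh(P-Q)+6c.\qedhere\]
\end{proof}

\subsection{The three-point gap principle}

For an integer $n\geq 1$, put
\[\kappa_n=13c+\log(2n).\]

\begin{theorem}\label{three_point}
Let $P,Q,R\in E(\bbq)$ have distinct $x$-coordinates, all lying in one arithmetic progression of length at most $n$. Then
\begin{align}
\hh(P)&\leq\hh(Q)+\hh(R)+\kappa_n,\label{comparable}\\
\hh(P)&\leq\hh(P-Q)+\hh(P-R)+\kappa_n.\label{repulsion}
\end{align}
\end{theorem}
\begin{proof}
Write $x(P)=a+ib$, $x(Q)=a+jb$, and $x(R)=a+kb$, with distinct integers $0\leq i,j,k<n$. Then
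\[(k-j)\,x(P)=(k-i)\,x(Q)+(i-j)\,x(R).\]
Set $\varepsilon_p=-\log|k-j|_p$ for each prime $p$, and $\varepsilon_\infty=\log(2n)-\log|k-j|$. These numbers are nonnegative, and their sum is $\log(2n)$ by the product formula. The triangle inequality at $v$ (ultrametric when $v$ is finite) gives
\[\lambda_v(P)-\varepsilon_v\leq\max\{\lambda_v(Q),\lambda_v(R)\}.\]
The left side is also at most $\lambda_v(P)$. It is therefore bounded by one of the two nonnegative terms on the right of the following inequality, and hence by their sum:
\[\lambda_v(P)-\varepsilon_v\leq\min\{\lambda_v(P),\lambda_v(Q)\}+\min\{\lambda_v(P),\lambda_v(R)\}.\]
Summing over $v$ and using \eqref{comparison}, we find
\[\hh(P)\leq g(P,Q)+g(P,R)+c+\log(2n).\]
The trivial bound $g(P,Q)\leq h(Q)\leq\hh(Q)+c$ and its analogue for $R$ give \eqref{comparable}. Lemma~\ref{gcd_lemma} gives \eqref{repulsion}.
\end{proof}

\begin{corollary}\label{short_progression}
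An arithmetic progression of length at most $n$ contains at most $2\cdot 13^r$ numbers $x(P)$ with $P\in E(\bbq)$ and $\hh(P)>6\kappa_n$.
\end{corollary}
\begin{proof}
Suppose that it contains more, and choose one point above each of these numbers. Let $P$ be a chosen point of largest canonical height, and put $L=\hh(P)>6\kappa_n$. By Lemma~\ref{packing}, the chosen points are covered by at most $13^r$ balls of radius $\sqrt L/6$. One ball contains three of them, say $Q_1,Q_2,Q_3$, and then $\hh(Q_i-Q_j)\leq L/9$ for all $i,j$. By \eqref{repulsion},
\[\hh(Q_i)\leq\frac{2L}{9}+\kappa_n,\qquad i=1,2,3.\]
Two of the three points, say $Q_1$ and $Q_2$, differ from $P$. By \eqref{comparable},
\[L\leq\hh(Q_1)+\hh(Q_2)+\kappa_n\leq\frac{4L}{9}+3\kappa_n.\]
Thus $L\leq 27\kappa_n/5<6\kappa_n$, a contradiction.
\end{proof}

\section{Reduction of Theorem~\ref{main_theorem}}\label{Reduction}

Let $\mathcal P$ and $G$ be as in Theorem~\ref{main_theorem}, with $G$ written as in \eqref{GAP}. In this section and the next, we fix
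\[n=\left\lceil\frac{8\cdot 13^r}{\rho}\right\rceil,\qquad
\mathcal S=\{x(P)\mid P\in E(\bbq),\ P\neq O,\ \hh(P)\leq 6\kappa_n\}.\]

\begin{lemma}\label{reduction}
We have $|\mathcal P|\leq\max\{2n^d,\,4|\mathcal S|\}$.
\end{lemma}
\begin{proof}
At most two points share an $x$-coordinate, so $|\mathcal P|\leq 2|x(\mathcal P)|$. If $N_i\leq n$ for all $i$, this gives $|\mathcal P|\leq 2|G|\leq 2n^d$.

Otherwise we may suppose that $N_1>n$. The set $G$ is a union of $N_2\cdots N_d$ arithmetic progressions of length $N_1$. Cut each into $\lceil N_1/n\rceil\leq 2N_1/n$ progressions of length at most $n$. Since $G$ is proper, there are at most $2|G|/n$ pieces in all. Applying Corollary~\ref{short_progression} to each piece, we obtain
\[|x(\mathcal P)\setminus\mathcal S|\leq 2\cdot 13^r\cdot\frac{2|G|}{n}\leq\frac{\rho|G|}{2}\leq\frac{|x(\mathcal P)|}{2}.\]
Hence $|x(\mathcal P)|\leq 2|\mathcal S|$, and $|\mathcal P|\leq 4|\mathcal S|$.
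\end{proof}

\section{Proof of Theorem~\ref{main_theorem}}\label{Proof}

Recall that $D=234/\rho$. Since $r\geq 1$ and $\rho\leq 1$,
\[e^5<208\leq 2n\leq\frac{18\cdot 13^r}{\rho}\leq D^r.\]
In particular $2n^d\leq(D^d)^r$, so by Lemma~\ref{reduction} it remains to bound $4|\mathcal S|$. Put $t=\max\{M_E,\log(2n)\}$. Then $t>5$, and
\[\kappa_n=13M_E+130+\log(2n)\leq 40t.\]

\subsection{The unconditional bound}

By \eqref{comparison}, each element of $\mathcal S$ has Weil height at most $6\kappa_n+c\leq 7\kappa_n\leq 280t$. Counting numerators and denominators shows that at most $3e^{2T}$ rational numbers have height at most $T$. Therefore
\begin{equation}\label{trivial_count}
4|\mathcal S|\leq 12e^{560t}.
\end{equation}
As $e^t\leq\max\{e^{M_E},D\}^r$, the theorem holds with the constant \eqref{constant_E}.

\subsection{The bound under Lang's conjecture}

If $t=\log(2n)$, then \eqref{trivial_count} already gives $4|\mathcal S|\leq(12D^{560})^r$.

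If $t=M_E$, we use the standard count of small points, as in \cite{Sil87} and \cite[Section~5]{Cho25}. The rational points above $\mathcal S$ have norm at most $\sqrt{240M_E}$. By Conjecture~\ref{Lang_conjecture}, distinct points of the Mordell-Weil lattice are at distance at least $\sqrt{c_LM_E}$. By Mazur's theorem \cite{Maz77}, $|E(\bbq)_{\mathrm{tors}}|\leq 16$, so each lattice point comes from at most $16$ rational points. Lemma~\ref{packing} now yields
\[4|\mathcal S|\leq 64\left(1+2\sqrt{240/c_L}\right)^r\leq\bigl(64(1+31/\sqrt{c_L})\bigr)^r.\]
In both cases the theorem holds with the constant \eqref{constant_Lang}. This completes the proof of Theorem~\ref{main_theorem}.\qed

\begin{rmk}
Lang's inequality was used only for the curve $E$ itself, so \eqref{constant_Lang} applies to any family of curves in which it holds with a common $c_L$. Also, as with the proof in \cite{Cho25}, one may replace $E(\bbq)$ throughout by a subgroup of rank $s\geq 1$, and $r$ by $s$.
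\end{rmk}

\section{Applications}\label{Applications}

The consequences for small sumsets and large additive energy in \cite[Section~8]{Cho25} are deduced there from the statement of Theorem~\ref{main_theorem}, and need no change. For the zero-density statement \cite[Corollary~8.1]{Cho25}, the gap principle gives a direct proof with a rate.

\begin{corollary}
Let $E/\bbq$ have rank $r\geq 1$. Every proper $d$-dimensional generalized arithmetic progression $G$ with $|G|\geq 2$ satisfies
\[\frac{|x(E(\bbq))\cap G|}{|G|}\ll_E\frac{(\log|G|)^{r/2}}{|G|^{1/d}}.\]
\end{corollary}
\begin{proof}
Let $N=\max_iN_i$, so that $N\geq 2$ and $|G|^{1/d}\leq N\leq|G|$. Then $G$ is a union of $|G|/N$ arithmetic progressions of length $N$. By Lemma~\ref{packing}, with $\delta$ the minimal distance in the Mordell-Weil lattice, there are $O_E((\log N)^{r/2})$ rational points with $\hh(P)\leq 6\kappa_N$. By Corollary~\ref{short_progression}, each of the progressions contains at most $2\cdot 13^r$ further $x$-coordinates. The density is therefore $O_E((\log N)^{r/2}/N)$.
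\end{proof}

\end{document}
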